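\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vs}{v_\star}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Minimax Rates for\\ Robust Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Moitra showed that two communities in the stochastic block model can be
recovered in polynomial time with error $O(\eps)+e^{-(1-o(1))C/2}$, where
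$C=(\sqrt a-\sqrt b)^2$, even when an adversary corrupts $\eps n$ nodes and makes
any number of monotone changes. We give a short proof of this theorem using a new
algorithm. Two candidate labellings each discard some nodes and are compared on
the nodes that both keep. The comparison is antisymmetric, so by the minimax
theorem its semidefinite relaxation has a candidate that loses to no other. We
analyze this candidate by comparing it with the truth. The same argument gives
their theorems for $k$ communities and for $\Z_2$-synchronization. It also
improves the dependence on the community sizes and does not require knowing $\eps$.
\end{abstract}

\section{Introduction}

In the stochastic block model (SBM) \cite{HLL83}, $n$ nodes are divided into
hidden communities. Two nodes are joined with probability $a/n$ if they share a
community and with probability $b/n<a/n$ otherwise. How many nodes must an
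estimator misclassify? For two communities, Zhang and Zhou \cite{ZZ16} showed
that the answer is an $e^{-(1\pm o(1))C/2}$ fraction, where
$C=(\sqrt a-\sqrt b)^2$ and $o(1)$ tends to zero as $C$ grows. This
\emph{minimax rate} is achieved efficiently by spectral clustering followed by a
local vote \cite{GMZZ17} and, for equal communities, by a semidefinite program
(SDP) \cite{FC20}.

There are two standard tests of whether such a guarantee depends on the exact
model. A \emph{monotone} adversary \cite{FK01} adds edges inside communities and
deletes edges between them, as often as it likes. A \emph{node} adversary
\cite{CL15} rewrites all edges at an $\eps$ fraction of the nodes. Liu and
Moitra \cite{LM22} proved that a polynomial-time algorithm can face both at once
and lose only an additive $O(\eps)$.

\subsection{Our Results}

We give a new and simpler proof of their theorem.

\begin{theorem}[Informal, see Theorem~\ref{thm:sbm}]
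Given a two-community SBM with $\eps n$ corrupted nodes and arbitrary monotone
changes, one can compute in polynomial time a labelling with expected error at most
\[
O(\eps)+e^{-C/2+O(\sqrt C\log C)}+n^{-2}.
\]
The constants do not depend on the sizes of the communities.
\end{theorem}

The proof is written for any number of communities, since this costs nothing
extra. It also gives the result of \cite{LM22} for $\Z_2$-synchronization
(Theorem~\ref{thm:sync}).

\subsection{What Becomes Simpler}

The original proof first obtains a rough labelling from an SDP and a $k$-means
approximation algorithm. It then solves a different SDP, whose constraints say
that the graph is stable on every relaxed combinatorial rectangle. One must show
that these constraints are feasible and that they force the error down by a
constant factor, and the step is repeated $\Theta(\log n)$ times. This requires
concentration uniformly over small sets of rows and over large principal
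submatrices. More than two communities require a further program and a
randomized update.

We solve one saddle-point problem twice, first for a rough labelling and then
for the final one. There are no stability constraints and no iteration. Both
adversaries are removed in one short lemma (Lemma~\ref{lem:basic}). The
uniform concentration estimates are replaced by Chernoff bounds for a single
node and linearity of expectation. We quote only the minimax theorem, the
ellipsoid method, and spectral norm bounds for random matrices of the kind also
quoted in \cite{LM22}.

\subsection{Broader Context}

The original is the only earlier proof of the full theorem that we know. The
closest later work is by Ding, Hua, Lindberg, Steurer and Storozhenko
\cite{DHLSS26}. They reach the minimax rate under node corruptions with a
sum-of-squares version of majority voting, and their dependence on $k$ in the
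exponent is better than ours. Their main theorem is stated for equal
communities and without monotone changes. Robust weak recovery down to the
Kesten--Stigum threshold is treated in \cite{DdHS23,MRW24}. Hopkins, Hua,
Mohanty, Rajaraman and Steurer \cite{HHMRS26} approach the exact optimal
accuracy at constant degree when a small fraction of the edges is corrupted.
Their model does not allow unboundedly many monotone changes.

Several of our ingredients are borrowed. From \cite{LM22} we keep the plan of
initializing and then boosting, the use of variables that discard nodes, and the
device of raising a very small $b$. A rough labelling is also used to break
symmetry in \cite{DHLSS26}. Choosing an estimator by robust pairwise
comparisons goes back to Le Cam and Birg\'e (see \cite{Bir06}). Min-max versions
appear in \cite{AC11,LL20,OR23}, and for SDP estimators in \cite{LN23}. Our
relaxation is the basic SDP for constraint satisfaction \cite{Rag08}. The rough
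analysis follows the pattern of \cite{GV16}, with a greedy rounding like that of
\cite{GMZZ17}. Splitting an SDP objective into row sums and a spectrally
bounded remainder is the method of \cite{FC20}, and centering at the
logarithmic mean appears in \cite{HWX16,PW17}. What we add is the comparison
game of Section~\ref{sec:game} and its analysis.

\section{Problem Setup}

\subsection{Community Detection}

Fix $k\ge2$ and an unknown labelling $\ell:[n]\to[k]$ with communities
$S_c=\ell^{-1}(c)$.

\begin{definition}[$\eps$-Corrupted Semi-Random SBM]
Let $0\le b<a\le n$. The \emph{pure graph} joins distinct nodes $i,j$
independently, with probability $a/n$ if $\ell(i)=\ell(j)$ and $b/n$ otherwise.
An adversary who sees $\ell$ and this graph adds any edges inside communities and
deletes any edges between them. It then chooses at most $\eps n$
\emph{corrupted} nodes and changes their edges at will. We observe the adjacency
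matrix $A$ of the result.
\end{definition}

The \emph{error} of a labelling is the fraction of nodes on which it differs from
$\ell$, minimized over renamings of the communities. The algorithm knows $a,b,k$
and a number $\beta\in(0,1]$ such that
\begin{equation}\label{eq:beta}
|S_c|+|S_{c'}|\ge\beta n\qquad\text{for all }c\ne c'.
\end{equation}
For $k=2$ we can always take $\beta=1$. If every community has at least
$\alpha n/k$ nodes, we can take $\beta=2\alpha/k$. Averaging \eqref{eq:beta} over
pairs shows that $k\le2/\beta$.

\subsection{\texorpdfstring{$\Z_2$}{Z2}-Synchronization}

\begin{definition}[$\eps$-Corrupted Semi-Random $\Z_2$-Synchronization]
Let $\ell\in\{\pm1\}^n$ be unknown and $\lambda>0$ known. Start from
$\lambda\ell\ell^T/\sqrt n+E$, where the entries of $E$ are standard Gaussians
that are independent, or independent subject to symmetry. An adversary adds a
matrix $F$ with $F_{ij}\ell_i\ell_j\ge0$ for all $i,j$, and then overwrites the
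rows and columns of at most $\eps n$ indices. We observe the result. Error is
measured up to a global sign.
\end{definition}

\section{What Accuracy Do We Obtain?}

\begin{theorem}[Robust Community Detection]\label{thm:sbm}
Suppose that $C=(\sqrt a-\sqrt b)^2\ge9$. Given an $\eps$-corrupted semi-random
SBM satisfying \eqref{eq:beta}, one can compute in polynomial time, without
knowing $\eps$, a labelling with expected error at most
\[
\frac{900\,\eps}{\beta}
+\exp\Big(-\frac{\beta C}{2}+O\big(\beta^{-1}\sqrt C\log C\big)\Big)+\frac1{n^2}.
\]
\end{theorem}

All implicit constants in this paper are universal. For comparison, Liu and
Moitra assume that $C$ is sufficiently large, that $a\le n/2$, and that the
community sizes lie between $\alpha n/k$ and $n/(\alpha k)$. Their bounds
\cite[Section~3]{LM22} are
\begin{align*}
O(\eps\alpha^{-3})+e^{-C/2+O(\alpha^{-9}\sqrt C\log C)}+e^{-\sqrt{\log n}}/n
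&\qquad\text{for }k=2,\\
O(\eps k\alpha^{-3})+e^{-\alpha C/k+\mathrm{poly}(k/\alpha)\sqrt C\log C}
+e^{-\sqrt{\log n}}/n&\qquad\text{for }k\ge3.
\end{align*}
Theorem~\ref{thm:sbm} implies these term by term, with $\beta=1$ and
$\beta=2\alpha/k$ respectively. Their third theorem is the following, except
that their last term is again $e^{-\sqrt{\log n}}/n$, with $n\to\infty$.

\begin{theorem}[Robust $\Z_2$-Synchronization]\label{thm:sync}
Given an $\eps$-corrupted semi-random $\Z_2$-synchronization instance with
$\lambda\ge1$, one can compute in polynomial time a labelling with expected error
at most $O(\eps)+e^{-\lambda^2/2+O(\lambda)}+O(n^{-2})$.
\end{theorem}

\section{Technical Overview}

This section is informal. Score a labelling by summing $A_{ij}-D$ over the pairs
that it places together, where $D$ lies between the two edge probabilities. The
usual analysis starts from the fact that the best labelling scores at least as
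well as the truth. This inequality survives monotone changes. It is of little
use under node corruptions, because each corrupted node controls a whole row of
the score.

\paragraph{The Game}
Let a candidate discard nodes at a price of $\tau$ each. To compare two
candidates, score both \emph{on the nodes that neither discards} and subtract the
prices. One candidate is the truth with all corrupted or statistically unlucky
nodes discarded. We cannot identify it, but no comparison with it ever reads a
corrupted entry. It is therefore enough to find a candidate that loses to nobody.
Among actual labellings there may be none. After convex relaxation there is
always one, because a symmetric zero-sum game has value zero.

\paragraph{Analysis}
We expand the comparison around the truth. To first order, a wrongly labelled
node loses twice the margin by which its neighbors vote for its true label, and a
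discarded node loses $\tau$. The second-order term is a sum over pairs of wrong
or discarded nodes. If there are $z$ such nodes, its random part is
$O(\sqrt a\,z)$ and its mean is $O((a-b)z^2/n)$. A rough labelling lets us
restrict the game to $z=O(n/\sqrt C)$, and then both parts are $O(\sqrt a\,z)$.
So we take $\tau$ to be a large multiple of $\sqrt a$, and call a node unlucky if
its margin is below $\tau/2$. The first-order term now dominates, and $z$ is at
most a constant times the number of nodes that the truth discards. For two
communities, a node is unlucky with probability at most $e^{-(1-o(1))C/2}$.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sbm} contains the
probabilistic estimates. Section~\ref{sec:game} defines the game, which we use
for initialization in Section~\ref{sec:init} and for boosting in
Section~\ref{sec:boost}. Appendix~\ref{app:time} covers numerical precision, and
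Appendix~\ref{app:sync} covers $\Z_2$-synchronization.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $J$ for the all-ones matrix, $\odot$ for the entrywise product,
$\ip\cdot\cdot$ for the entrywise inner product, and $|\cdot|_1$ for the sum of
the absolute values of the entries. The norm $\|\cdot\|$ is Euclidean for vectors
and spectral for matrices. Let $X^*_{ij}=\ind[\ell(i)=\ell(j)]$. If $P$ is
positive semidefinite, then so is its block-diagonal part $X^*\odot P$, and the
two have the same trace. Hence for every symmetric $E$,
\begin{equation}\label{eq:trace}
|\ip EP|\le\|E\|\tr P\qquad\text{and}\qquad|\ip E{X^*\odot P}|\le\|E\|\tr P.
\end{equation}

We use the following case of a theorem of Le, Levina and Vershynin.

\begin{theorem}[{\cite[Theorem 2.1]{LLV17}}]\label{thm:llv}
Let $A^0$ be the adjacency matrix of a graph on $n$ nodes whose edges appear
independently, each with probability at most $d/n$. The following holds with
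probability at least $1-n^{-2}$. If $H$ is obtained from $A^0$ by deleting the
edges at any set of at most $10n/d$ nodes, and $H$ has maximum degree $d'$, then
$\|H-\E A^0\|=O(\sqrt d+\sqrt{d'})$.
\end{theorem}

\section{Key Properties of the SBM}\label{sec:sbm}

Our algorithm takes a symmetric matrix $A$, the numbers $k$ and $\beta$, and real
parameters $q<p$, $D\in[q,p]$ and $\sigma>0$. Throughout, we set
\[
M=qJ+(p-q)X^*,\qquad h=\frac{2500\,\sigma}{\beta},\qquad m=\frac{\sigma}{p-q}.
\]
Think of $M$ as the mean of the input, $\sigma$ as the noise level, $h$ as the
margin we require, and $m$ as the number of mistakes in a rough labelling. The
\emph{margin} of node $i$ over community $c$ in a matrix $H$ is
\[
\mu_H(i,c)=\sum_{j\in S_{\ell(i)}}(H_{ij}-D)-\sum_{j\in S_c}(H_{ij}-D).
\]

\begin{definition}[Good Set]
A set $G\subseteq[n]$ is \emph{good} if there is a symmetric matrix $H$ such that
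\begin{enumerate}
\item[(G1)] $\|H-M\|\le\sigma$;
\item[(G2)] for all $i,j\in G$, we have $A_{ij}\ge H_{ij}$ if $\ell(i)=\ell(j)$
and $A_{ij}\le H_{ij}$ otherwise;
\item[(G3)] $\mu_H(i,c)\ge h$ for all $i\in G$ and $c\in[k]\setminus\{\ell(i)\}$.
\end{enumerate}
\end{definition}

For the SBM we take a sufficiently large universal constant $\chi$ and use
\begin{equation}\label{eq:params}
p=\frac an,\qquad q=\frac bn,\qquad D=\frac{p-q}{\log(p/q)},\qquad
\sigma=\chi\sqrt a.
\end{equation}
By the mean value theorem, $q\le D\le p$.

\begin{lemma}\label{lem:good}
Suppose that $b\ge1$ and $C\ge4$. The pure graph determines a set $B$ with
\[
\E|B|\le n\exp\big(-\beta C/2+O(\beta^{-1}\sqrt C\log C)\big)
\]
such that, with probability at least $1-n^{-2}-e^{-C}$, the uncorrupted nodes
outside $B$ form a good set whatever the adversary does.
\end{lemma}

\begin{proof}
Let $A^0$ be the adjacency matrix of the pure graph. Call a node \emph{heavy} if
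its degree there exceeds $10a$, and obtain $H$ from $A^0$ by deleting the edges at
heavy nodes. Let $B_1$ consist of the heavy nodes and their neighbors. Let $B_2$
consist of the nodes $i$ with $\mu_{A^0}(i,c)<h$ for some $c\ne\ell(i)$, and put
$B=B_1\cup B_2$. The rows of $H$ and $A^0$ agree outside $B_1$, so (G2) and (G3)
hold for the uncorrupted nodes outside $B$.

If $Z$ is the degree of a node, then
\[
\E\big[(1+Z)\ind[Z>10a]\big]\le\E e^{2Z-10a}\le e^{(e^2-1)a-10a}\le e^{-3a}.
\]
Thus $\E|B_1|\le ne^{-3a}$. By Markov's inequality and $a\ge C$, there are at most
$10n/a$ heavy nodes except with probability $e^{-C}$. Since $\E A^0=M-pI$,
Theorem~\ref{thm:llv} gives (G1) with the stated probability.

It remains to bound $\E|B_2|$. Let $t=\frac12\log(p/q)$, so that $tD=(p-q)/2$.
For Bernoulli variables $\xi_p$ and $\xi_q$ with means $p$ and $q$,
\[
\E e^{-t(\xi_p-D)}\le e^{p(e^{-t}-1)+tD}=e^{-C/(2n)},\qquad
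\E e^{t(\xi_q-D)}\le e^{q(e^{t}-1)-tD}=e^{-C/(2n)}.
\]
Fix $i$ and $c\ne\ell(i)$. Replacing $A^0_{ii}=0$ by an independent copy of
$\xi_p$ raises $\mu_{A^0}(i,c)$ by at most $1$. It also makes this margin a sum of
at least $\beta n$ independent terms of the form $\xi_p-D$ or $D-\xi_q$. So
\[
\Pr[\mu_{A^0}(i,c)<h]\le e^{-\beta C/2+t(h+1)}.
\]
We have $\sqrt a=\sqrt b+\sqrt C$ and $t=\log(1+\sqrt{C/b})$. As $b\ge1$, this gives
$t\sqrt a\le\sqrt C+\sqrt C\log(1+\sqrt C)$, and hence
$t(h+1)=O(\beta^{-1}\sqrt C\log C)$. Sum over $i$ and over the at most $2/\beta$
choices of $c$.
\end{proof}

From here until Section~\ref{sec:finish} nothing is random. We fix a good set
$G$ with its matrix $H$, and write $s=n-|G|$.

\section{The Comparison Game}\label{sec:game}

\subsection{Relaxed Labellings}

We add a label $0$, which means that a node is discarded.

\begin{definition}[Pseudolabelling]
A \emph{pseudolabelling} $v$ consists of a unit vector $\vs$ and vectors $v_{ic}$,
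for $i\in[n]$ and $0\le c\le k$, such that for all indices
\[
\sum_{c=0}^kv_{ic}=\vs,\qquad\ip{v_{ic}}{v_{jc'}}\ge0,\qquad
\ip{v_{ic}}{v_{ic'}}=0\ \text{ if }c\ne c'.
\]
We identify $v$ with its Gram matrix and associate with it the quantities
\[
x_{ic}=\|v_{ic}\|^2=\ip{v_{ic}}{\vs},\quad r=\sum_ix_{i0},\quad
X_{ij}=\sum_{c=1}^k\ip{v_{ic}}{v_{jc}},\quad W_{ij}=\ip{\vs-v_{i0}}{\vs-v_{j0}}.
\]
\end{definition}

The model example is a random labelling, where $\vs$ is the constant $1$ and
$v_{ic}$ is the indicator that node $i$ gets label $c$. Then $r$ is the expected
number of discarded nodes, $W_{ij}$ is the probability that $i$ and $j$ are both
kept, and $X_{ij}$ is the probability that they are kept and placed together. In
particular, every ordinary labelling is a pseudolabelling.

Call a vector \emph{positive} if it is a sum, possibly empty, of vectors $v_{ic}$.
For example, $\vs$ and $\vs-v_{ic}$ are positive. Any two positive vectors have a
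nonnegative inner product. Expanding the definitions gives $\sum_{c=0}^kx_{ic}=1$ and
\begin{equation}\label{eq:XW}
0\le X_{ij}\le W_{ij}\le1,\qquad W_{ij}=1-x_{i0}-x_{j0}+\ip{v_{i0}}{v_{j0}}.
\end{equation}
Both $X$ and $W$ are positive semidefinite with trace at most $n$.

Let $v^G$ be the pseudolabelling obtained from $v$ by discarding the nodes outside
$G$. That is, for $i\notin G$ we replace $v_{i0}$ by $\vs$ and the other $v_{ic}$
by $0$. All vectors of $v^G$ are positive with respect to $v$. In this notation,
$\ell^G$ is the true labelling with the nodes outside $G$ discarded.

\subsection{Unbeaten Solutions}

\begin{definition}[Comparison Game]
Given a threshold $\theta$ and a price $\tau\ge0$, the \emph{payoff} of $v$ against
$v'$ is
\[
\Phi(v,v')=\ip{A-\theta J}{X\odot W'-X'\odot W}-\tau(r-r'),
\]
where primes denote the quantities associated with $v'$. We say that $v$ is
\emph{unbeaten} in a set $\K$ if $v\in\K$ and $\Phi(v,v')\ge0$ for all $v'\in\K$.
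\end{definition}

\begin{lemma}\label{lem:exists}
Every nonempty compact convex set $\K$ of pseudolabellings has an unbeaten element.
\end{lemma}

\begin{proof}
The payoff is affine in each of the two Gram matrices, and $\Phi(v',v')=0$. By
von Neumann's minimax theorem,
$\max_{v\in\K}\min_{v'\in\K}\Phi(v,v')=\min_{v'\in\K}\max_{v\in\K}\Phi(v,v')\ge0$.
\end{proof}

To find such an element we maximize the concave function
$v\mapsto\min_{v'\in\K}\Phi(v,v')$. For the two sets $\K$ that we use, evaluating
this function is an SDP of polynomial size, so the ellipsoid method applies. We
argue with exact solutions. Appendix~\ref{app:time} checks that the approximate
solutions found in polynomial time give the same conclusions.

The next lemma is the only step in the analysis that refers to the observed
matrix $A$.

\begin{lemma}\label{lem:basic}
Let $v$ be unbeaten in a set that contains $\ell^G$. Mark the quantities associated
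with $v^G$ by tildes, and let $\Delta=X^*\odot\wt W-\wt X$. Then $\Delta_{ij}\ge0$
if $\ell(i)=\ell(j)$ and $\Delta_{ij}\le0$ otherwise, and
\begin{equation}\label{eq:basic}
\ip{H-\theta J}{\Delta}+\tau\wt r\le2\tau s.
\end{equation}
\end{lemma}

\begin{proof}
The signs follow from \eqref{eq:XW}. For $v'=\ell^G$, the matrix $W'$ is the
indicator of $G\times G$, while $X'=X^*\odot W'$ and $r'=s$. Also
$\wt X=X\odot W'$ and $\wt W=W\odot W'$. So $\Phi(v,v')\ge0$ reads
\[
\ip{A-\theta J}{\Delta}+\tau r\le\tau s.
\]
The matrix $\Delta$ vanishes outside $G\times G$, so its signs and (G2) give
$\ip{A-H}{\Delta}\ge0$. Finally, $\wt r\le r+s$.
\end{proof}

\section{Initialization}\label{sec:init}

We first play the game without restrictions and cluster the rows $X_i$ of $X$.

\begin{algo}[Rough Labelling]\label{alg:init}\leavevmode
\begin{enumerate}
\item With $\theta=(p+q)/2$ and $\tau=(p-q)n$, find $v$ unbeaten in the set of all
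pseudolabellings.
\item Define the \emph{ball} around node $i$ as $\{j:|X_i-X_j|_1\le\beta n/3\}$.
For $t=1,\dots,k$, choose a ball containing the most unlabelled nodes, call the
set of these nodes $P_t$, and give them label $t$.
\item Label any remaining nodes arbitrarily. Output the result $\ell_0:[n]\to[k]$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:init}
Up to renaming the communities, $\ell_0$ differs from $\ell$ on at most
$144(s+m)/\beta$ nodes.
\end{lemma}

\begin{proof}
The entries of $M-\theta J$ are $\pm(p-q)/2$, with the same signs as those of
$\Delta$. So $\ip{M-\theta J}{\Delta}=\frac{p-q}2|\Delta|_1$. By (G1) and
\eqref{eq:trace}, $|\ip{H-M}{\Delta}|\le2\sigma n$. Thus \eqref{eq:basic} gives
$|\Delta|_1+2n\wt r\le4n(s+m)$. Using \eqref{eq:XW},
\begin{equation}\label{eq:rough}
|X^*-X|_1\le|X^*\odot(J-\wt W)|_1+|\Delta|_1+|\wt X-X|_1
\le2n\wt r+|\Delta|_1+2ns\le6n(s+m).
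\end{equation}

Call $i$ \emph{typical} if $|X_i-X^*_i|_1<\beta n/6$, and let $T_c$ be the set of
typical nodes in $S_c$. By \eqref{eq:rough}, the number $\nu$ of atypical nodes is
at most $36(s+m)/\beta$. Each $T_c$ lies in a ball. No ball meets two of the sets
$T_c$, because rows of $X^*$ from different communities are at distance at least
$\beta n$. So each $P_t$ meets at most one $T_c$. Also $|P_t|\ge|T_c|$ whenever
$T_c$ is disjoint from $P_1,\dots,P_{t-1}$.

If $T_c$ meets some cluster, match it to the first such cluster $P_t$. Then
$|T_c\setminus P_t|\le|P_t\setminus T_c|$, and $P_t\setminus T_c$ contains only
atypical nodes. So these sets $T_c$ together have at most $\nu$ nodes outside
their partners. Match the remaining sets $T_c$ to the remaining clusters
arbitrarily. Those clusters contain only atypical nodes and the nodes just
counted, so their total size is at most $2\nu$. Each is at least as large as its
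partner. Hence at most $3\nu$ typical nodes, and at most $4\nu$ nodes in all, are
mislabelled under this matching.
\end{proof}

\section{Robust Boosting in One Step}\label{sec:boost}

We now play the game near $\ell_0$. Put $R=300m/\beta$. Let $\K(\ell_0)$ be the set
of pseudolabellings such that
\begin{equation}\label{eq:local}
\sum_{j=1}^n\ip{y}{\vs-v_{j\ell_0(j)}}\le R\,\ip{y}{\vs}
\end{equation}
for each of the $n(k+1)$ vectors $y=v_{ic}$. By linearity, \eqref{eq:local} then
holds for every positive vector $y$. For an ordinary labelling, it says that at
most $R$ labels differ from $\ell_0$. The set $\K(\ell_0)$ is compact and convex,
and it contains $\ell_0$, so Lemma~\ref{lem:exists} applies.

\begin{algo}[Full Algorithm]\label{alg:full}\leavevmode
\begin{enumerate}
\item Compute $\ell_0$ with Algorithm~\ref{alg:init}.
\item With $\theta=D$ and $\tau=2h$, find $v$ unbeaten in $\K(\ell_0)$.
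\item Give each node $i$ a label $c\in[k]$ that maximizes $x_{ic}$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:det}
If some good set omits $s$ nodes, then Algorithm~\ref{alg:full} mislabels at most
$900s/\beta$ nodes, up to renaming the communities. If $s\le m$, it mislabels at
most $8s$ nodes.
\end{theorem}

\begin{proof}
Rename the communities as in Lemma~\ref{lem:init}. Note that if node $i$ does not
receive the label $c\in[k]$, then $x_{ic}\le1/2$.

Suppose first that $s>m$. Taking $y=\vs$ in \eqref{eq:local} gives
$\sum_j(1-x_{j\ell_0(j)})\le R$. So the output differs from $\ell_0$ on at most $2R$
nodes, and from $\ell$ on at most $2R+288s/\beta\le900s/\beta$ nodes.

Now suppose that $s\le m$. Let $Q$ be the set of nodes where $\ell^G$ and $\ell_0$
differ. Then $|Q|\le m+288m/\beta\le R$, so $\ell^G\in\K(\ell_0)$ and
Lemma~\ref{lem:basic} applies. In its notation, we measure how far $v^G$ is from
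the truth by
\[
u_{ic}=\wt v_{ic}-\ind[c=\ell(i)]\,\vs,\qquad d_i=\vs-\wt v_{i\ell(i)},\qquad
z=\sum_i\ip{d_i}{\vs}=\sum_i(1-\wt x_{i\ell(i)}).
\]
Every mislabelled node in $G$ contributes at least $1/2$ to $z$, and every node
outside $G$ contributes $1$. So it suffices to show that $z\le4s$.

Define the positive semidefinite matrices $U_{ij}=\sum_{c=1}^k\ip{u_{ic}}{u_{jc}}$
and $V_{ij}=\ip{u_{i0}}{u_{j0}}$. Expanding $U_{ij}$ and using \eqref{eq:XW}, we get
\[
\wt X_{ij}=\wt x_{i\ell(j)}+\wt x_{j\ell(i)}-X^*_{ij}+U_{ij},\qquad
\wt W_{ij}=1-\wt x_{i0}-\wt x_{j0}+V_{ij}.
\]
Therefore $\Delta=\Lambda+\Lambda^T+N$, where $N=X^*\odot V-U$ and
\[
\Lambda_{ij}=X^*_{ij}(1-\wt x_{i0})-\wt x_{i\ell(j)}
=\sum_{c=1}^k\wt x_{ic}\big(\ind[j\in S_{\ell(i)}]-\ind[j\in S_c]\big).
\]
We bound $\ip{H-DJ}{\Delta}$ in three parts.

\medskip\noindent\emph{The linear term.}
For $i\notin G$ and $c\ge1$ we have $\wt x_{ic}=0$. So (G3) gives
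\begin{equation}\label{eq:linear}
\ip{H-DJ}{\Lambda+\Lambda^T}
=2\sum_{i\in G}\ \sum_{c\notin\{0,\ell(i)\}}\wt x_{ic}\,\mu_H(i,c)\ge2h(z-\wt r).
\end{equation}

\noindent\emph{The noise in the quadratic term.}
We have $u_{i\ell(i)}=-d_i$, and the other vectors $u_{ic}$ are orthogonal and sum
to $d_i$. Thus $\tr U+\tr V=2\sum_i\|d_i\|^2=2z$. By (G1) and \eqref{eq:trace},
\begin{equation}\label{eq:noise}
|\ip{H-M}{N}|\le2\sigma z.
\end{equation}

\noindent\emph{The mean of the quadratic term.}
If we negate $u_{i\ell(i)}$, then the vectors $u_{i0},\dots,u_{ik}$ are all
positive and sum to $2d_i$. Hence
\[
|N_{ij}|\le\sum_{c,c'=0}^k|\ip{u_{ic}}{u_{jc'}}|=4\ip{d_i}{d_j}.
\]
For $j\notin Q$ we have $d_j=\vs-v_{j\ell_0(j)}$. All terms in \eqref{eq:local} are
nonnegative, so taking $y=d_i$ gives
$\sum_{j\notin Q}\ip{d_i}{d_j}\le R\ip{d_i}{\vs}$. For each of the at most $R$
nodes $j\in Q$, we have $\ip{d_i}{d_j}\le\ip{d_i}{\vs}$, since $\vs-d_j$ is
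positive. Summing over $i$ gives $|N|_1\le8Rz$. The entries of $M-DJ$ are at most
$p-q$ in absolute value, so
\begin{equation}\label{eq:mean}
|\ip{M-DJ}{N}|\le8R(p-q)z=2400\,\sigma z/\beta.
\end{equation}

The bounds \eqref{eq:noise} and \eqref{eq:mean} sum to at most $hz$. Substituting
them and \eqref{eq:linear} into \eqref{eq:basic} gives
\[
2h(z-\wt r)-hz+2h\wt r\le4hs,
\]
that is, $z\le4s$.
\end{proof}

\subsection{Completing the Analysis}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:sbm}]
Suppose first that $b\ge1$. Here we need only $C\ge4$. Run
Algorithm~\ref{alg:full} with the parameters \eqref{eq:params}. By
Lemma~\ref{lem:good} and Theorem~\ref{thm:det}, its expected error is at most
\[
\frac{900}\beta\Big(\eps+\frac{\E|B|}n\Big)+e^{-C}+n^{-2}.
\]
This is the claimed bound, because the factor $900/\beta$ on $\E|B|/n$ and the term
$e^{-C}$ are absorbed by the $O(\beta^{-1}\sqrt C\log C)$ in the exponent.

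If $b<1$, the pure graph can be sampled by first using the parameters $(a,1)$ and
then deleting each edge between communities independently with probability $1-b$.
These deletions are monotone changes. So the first case applies with
$C'=(\sqrt a-1)^2\ge4$ in place of $C$. Since $C-2\sqrt C\le C'\le C$, we get the
same bound.
\end{proof}

\appendix

\section{Deferred Details from Section~\ref{sec:game}}\label{app:time}

\paragraph{Approximate solutions suffice.}
It is enough to find $v\in\K$ with $\Phi(v,v')\ge-\sigma$ for all $v'\in\K$. This
adds $\sigma$ to the right side of \eqref{eq:basic}. The bound in \eqref{eq:rough}
becomes $6ns+4nm+2m$, which is still at most $6n(s+m)$. In Theorem~\ref{thm:det} we
get $2z\le8s+2\sigma/h<8s+1$, and the number of mislabelled nodes is an integer.
This tolerance also lets us round the coefficients of $\Phi$ to rationals. We may
replace $R$ by $\lfloor R\rfloor$, since $|Q|$ is an integer.

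\paragraph{They can be found in polynomial time.}
Consider a convex body with a polynomial-time separation oracle and known inner
and outer balls. The ellipsoid method maximizes over it any concave function that
can be evaluated to arbitrary precision in polynomial time. For accuracy $\eta$,
it takes time polynomial in the input length and $\log(1/\eta)$
\cite[Chapter~4]{GLS88}. We use this once to evaluate $\min_{v'}\Phi(v,v')$ and
once to maximize over $v$.

Our sets $\K$ are bounded and are defined by one semidefinite constraint and
polynomially many linear constraints, so only the inner ball needs checking. Use
as coordinates the numbers $x_{ic}$ and $\ip{v_{ic}}{v_{jc'}}$ with $i<j$ and
$c,c'\ge1$. These determine the Gram matrix. Consider the random labelling in which
each node $j$ independently gets a uniform label from $\{0,\dots,k\}$ with
probability $1/n$, and gets $\ell_0(j)$ otherwise. (For the first game, take any
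$\ell_0$.) Every pair of labels at two distinct nodes has probability at least
$(n(k+1))^{-2}$. By independence, the Gram matrix of $\vs$ and the $v_{ic}$ with
$c\ge1$ has least eigenvalue at least $1/\mathrm{poly}(n,k)$. Conditioned on the
label of any one node, the expected distance from $\ell_0$ is at most $2$, whereas
$R\ge150$ in both of our applications. So every inequality holds at this point
with inverse polynomial slack, which gives the inner ball.

\section{Robust \texorpdfstring{$\Z_2$}{Z2}-Synchronization}\label{app:sync}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
We may assume that $\lambda\le n$, because excess signal counts as a monotone
change and the bound for $\lambda=n$ is already $O(\eps+n^{-2})$. Replace the
input by its symmetric part. The noise $E$ is then symmetric, and its entries on
and above the diagonal are independent centered Gaussians of variance at most $1$.
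Such a matrix satisfies $\|E\|\le\chi\sqrt n$ with probability at least
$1-4e^{-n}$, for a universal constant $\chi\ge1$ \cite[Corollary~4.4.8]{Ver18}.

Run Algorithm~\ref{alg:full} with
\[
k=2,\qquad\beta=1,\qquad p=-q=\lambda/\sqrt n,\qquad D=0,\qquad\sigma=\chi\sqrt n.
\]
Then $M=\lambda\ell\ell^T/\sqrt n$. Let $H=M+E$. The margin of node $i$ over the
other community is $\sum_jH_{ij}\ell_i\ell_j$, a Gaussian with mean
$\lambda\sqrt n$ and variance at most $n$. By the Chernoff bound with parameter
$\lambda/\sqrt n$, it is below $h$ with probability at most
\[
\exp\big(-\lambda^2/2+\lambda h/\sqrt n\big)=e^{-\lambda^2/2+O(\lambda)}.
\]
Whenever $\|E\|\le\sigma$, the uncorrupted nodes with margin at least $h$ form a
good set. By Theorem~\ref{thm:det}, the expected error is at most
$900\big(\eps+e^{-\lambda^2/2+O(\lambda)}\big)+4e^{-n}$.
\end{proof}

\end{document}
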